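\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\can}{\mathcal{K}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\begin{document}
\title{On the optimal bound in Hilbert's irreducibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(X,T_1,\ldots,T_s)$ be an irreducible integer polynomial with Galois group $G$ over $\Q(T_1,\ldots,T_s)$, and let $K$ be a subgroup of index $m\ge2$. We show that any cube of side $H$ contains at most
$c_mH^{s-1+1/m}+O(H^{s-1+\eps})$
integer specialisations whose Galois group lies in a conjugate of $K$. The error term is independent of the coefficients of $f$ and of the position of the cube. The constant $c_m$ is explicit, depends only on $m$, and is best possible for every $m$ and $s$. The proof uses the recently established uniform Bombieri--Lang theorem and Vojta's height inequality.
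\end{abstract}
\maketitle

\section{Introduction}

Hilbert's irreducibility theorem \cite{Hi} says that the Galois group of a polynomial depending on parameters usually survives their specialisation. To fix notation, let $f(X,\bT)\in\Z[X,T_1,\ldots,T_s]$ be irreducible, of degree $n\ge2$ in $X$ and of total degree at most $d$. Let $\Omega$ be its splitting field over $\Q(\bT)$, and $G$ the Galois group. Call a point $\bt$ \emph{admissible} if $f(X,\bt)$ has degree $n$ and distinct roots. For admissible $\bt\in\Q^s$, the Galois group $G_\bt$ of $f(X,\bt)$ is a subgroup of $G$, determined up to conjugacy. By a \emph{cube of side $H$} we mean a product $\B\subset\Z^s$ of $s$ sets of $H$ consecutive integers. For a subgroup $K$ of $G$, put
\[
N_f(\B;K)=\#\{\bt\in\B \text{ admissible}: G_\bt\text{ is conjugate to a subgroup of }K\}.
\]
The inadmissible points of $\B$ number only $O_{d,s}(H^{s-1})$. For cubes centred at the origin, Castillo and Dietmann \cite[Theorem 1]{CD} proved that
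\begin{equation}\label{old}
N_f(\B;K)\ll_{f,\eps}H^{s-1+1/m+\eps},\qquad m=[G:K].
\end{equation}
We remove both the $\eps$ and the dependence on the coefficients of $f$, and we find the best leading constant. Write $\rho_F(q)$ for the number of roots of $F\in\Z[Y]$ modulo $q$, and set
\[
\kappa_m=\sup_{F,q}\frac{\rho_F(q)}{q^{1-1/m}},\qquad
c_m=\begin{cases}\kappa_2&(m=2),\\ 4^{1-1/m}\kappa_m&(m\ge3),\end{cases}
\]
where $F$ runs over the monic polynomials of degree $m$, and $q$ over the positive integers. By Lemma \ref{cong} the supremum is a maximum over an explicit finite set, and $c_2=\sqrt{8/3}$. Konyagin \cite{Ko} showed that $\kappa_m\sim m/e$ as $m\to\infty$.

\begin{theorem}\label{main}
Let $m\ge2$ and $\eps>0$, and let $\B\subset\Z^s$ be a cube of side $H$.
\begin{itemize}
\item[(i)] For every $f$ as above and every subgroup $K$ of index $m$ in $G$,
\[
N_f(\B;K)\le c_mH^{s-1+1/m}+O_{d,s,\eps}(H^{s-1+\eps}).
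\]
In particular, $N_f(\B;K)\ll_{d,s}H^{s-1+1/m}$.
\item[(ii)] There is an $f$ of total degree $m$, with $G=S_m$, such that for $K=S_{m-1}$ we have
\[
N_f(\B;K)=c_mH^{s-1+1/m}+O_{m,s,\eps}(H^{s-1+\eps}).
\]
This remains true if one counts only those $\bt$ for which $G_\bt$ is conjugate to $K$ itself.
\end{itemize}
\end{theorem}

The first bounds of this type, with exponent $s-1/2$, come from the large sieve; see Cohen \cite{Co} and the account in \cite{BPW2}. Dietmann \cite{Di} and Zywina \cite{Zy} obtained \eqref{old} for the generic polynomial and for normal subgroups, respectively. For $s=1$, Paredes and Sasyk \cite{PS} removed the $\eps$, with a constant that is polylogarithmic in the height of $f$. Independence of the height is a delicate matter. Already for $f=X^m-(a+bT)$, Theorem \ref{main} says that $H$ consecutive terms of an arithmetic progression include only $O_m(H^{1/m})$ perfect $m$-th powers. For $m=2$ this is Rudin's conjecture, which Kravatskiy \cite{Kr} deduced from the $abc$ conjecture. Bourgain and Demeter \cite{BD} had treated progressions whose step has boundedly many divisors.

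Let $E_f(\B)$ count the admissible $\bt\in\B$ with $G_\bt\ne G$, and let $R_f(\B)$ count the $\bt\in\B$ for which $f(X,\bt)$ is reducible over $\Q$. As in \cite{CD}, let $\delta_G$ and $\gamma_G$ be the largest values of $1/[G:K]$ over the proper and the intransitive subgroups $K$, respectively.

\begin{corollary}\label{cor}
For every cube $\B$ of side $H$,
\[
E_f(\B)\ll_{d,s}H^{s-1+\delta_G},\qquad R_f(\B)\ll_{d,s}H^{s-1+\gamma_G}.
\]
\end{corollary}

The main term in Theorem \ref{main} has only one source. We say that $K$ is \emph{of polynomial type} if its fixed field is $\Omega^K=\Q(\bT,y)$, where $P(y)=\ell(\bT)$ for some $P\in\Q[Y]$ of degree $[G:K]$ and some non-zero rational linear form $\ell$.

\begin{theorem}\label{dich}
If $K\neq G$ is not of polynomial type, then
\[
N_f(\B;K)\ll_{d,s,\eps}H^{s-1+\eps}.
\]
\end{theorem}

Here $H^\eps$ cannot be replaced by a power of $\log H$, as one sees from $f=X^2+T_1^2-k$ when $k$ has many representations as a sum of two squares; compare \cite[Theorem 1.6]{BPW3}. Buggenhout, Cluckers, Salberger, Santens and Vermeulen \cite{BCSSV} reached the exponent $s-1$, up to logarithms, for covers of degree at least $4$ with absolutely irreducible weighted leading form. Bonolis, Pierce and Woo \cite{BPW1} reached $s-1+1/(s+1)$ under genericity assumptions. The constants in both results depend on the coefficients.

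For an individual $f$ one can often go below $s-1$. Let $W$ be a geometrically integral variety over $\Q$ of positive dimension, with a finite morphism to $\A^s$. Choose a smooth projective model $\overline W$ on which this map extends to a morphism to $\PP^s$, such that the pullback $L$ of the hyperplane at infinity has simple normal crossings support $D$. Writing $\can$ for canonical divisors, define the logarithmic Fujita invariant
\[
a(W)=\inf\{\alpha\ge0:\ \can_{\overline W}+D+\alpha L\text{ is big}\}.
\]
By the logarithmic ramification formula it does not depend on the model. It is the exponent suggested by the heuristics of Batyrev and Manin \cite{BM}. Let $V_K$ be the normalisation of $\A^s$ in $\Omega^K$. Let $a_f(K)$ be the supremum of $0$ and of the numbers $a(W)$, where $W$ runs over the geometrically integral closed subvarieties of $V_K$ that are defined over $\Q$, have positive dimension, and meet the preimage of the admissible locus.

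\begin{theorem}\label{geom}
For every subgroup $K$ of $G$,
\[
N_f(\B;K)\ll_{d,s,\eps}H^{a_f(K)+\eps}.
\]
Moreover, $a_f(K)\le s-1+1/[G:K]$.
\end{theorem}

We do not claim a matching lower bound in Theorem \ref{geom}.

Our proofs rest on two very recent theorems, which we use as black boxes. The first is the uniform Bombieri--Lang theorem of Alp\"oge et al., quoted in Lemma \ref{ubl} from \cite{BP}; according to \cite[Remark 2.17]{BP}, its proof is available as a Lean formalisation. The second is Vojta's height inequality for rational points, quoted in Lemma \ref{vojta} from \cite{Man}. Theorems \ref{dich} and \ref{geom} need only the first, whereas Theorem \ref{main} and Corollary \ref{cor} use both. We give no effective values for the implied constants.

The slicing argument in Section \ref{points} is due to Ben-Porath \cite{BP}. He used it to bound the number of polynomials with a given Galois group in terms of Fujita invariants, and removed a rounding loss by adjoining auxiliary variables. We apply it instead to Cartesian powers of an arbitrary variety, uniformly in the coefficients. Powers play a related role in the work of Caporaso, Harris and Mazur \cite{CHM}, and the use of Vojta's inequality to bound heights in families goes back to Ih \cite{Ih}.

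In Section \ref{resolvents} we construct the resolvent varieties and characterise polynomial type geometrically. Section \ref{values} contains the key estimate for Theorem \ref{main}. We show there that a polynomial taking many integer values in a short range has small height after a change of variable, and then count these values by residue classes. The theorems and the corollary are proved in Sections \ref{pf23}--\ref{pfcor}.

\section{Construction of the resolvent varieties}\label{resolvents}

The degree of a closed subset of $\A^N$ means the sum of the degrees of its components. For bounded $N$, a closed set has bounded degree if and only if it can be cut out by polynomials of bounded degree. A closed subset of $\A^s$ of dimension $e$ and degree $\delta$ contains at most $\delta H^e$ points of a cube of side $H$.

We also need an inequality for differential forms. If $g_1,\ldots,g_e$ are non-zero rational functions on a smooth variety of dimension $e$, and $E$ is a prime divisor, then
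\begin{equation}\label{wedge}
\ord_E(dg_1\wedge\cdots\wedge dg_e)\ge-1+\sum_{i=1}^e\ord_E g_i,
\end{equation}
because each $dg_i/g_i$ is logarithmic along $E$.

\begin{lemma}\label{res}
Let $K$ be a subgroup of $G$.
\begin{itemize}
\item[(i)] Above each $\bt$ counted by $N_f(\B;K)$ there is a rational point of $V_K$. In particular, $N_f(\B;K)=0$ unless $V_K$ is geometrically integral.
\item[(ii)] There are $N\ll_{d,s}1$ and a finite morphism $V_K\to\A^N$ over $\Q$, with first coordinates $T_1,\ldots,T_s$, which is injective on the geometric points above the admissible locus and whose image has degree $O_{d,s}(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widetilde V$ be the normalisation of $\A^s$ in $\Omega$, so that $V_K=\widetilde V/K$. Let $\xi_1,\ldots,\xi_n$ be the roots of $f$, each multiplied by the leading coefficient of $f$ in $X$. They are regular functions on $\widetilde V$, permuted faithfully by $G$, and they take distinct values at any point above an admissible $\bt$. Hence $G$ acts simply transitively on the geometric fibre above $\bt$.

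For rational $\bt$, the Galois conjugates of a point $x$ in this fibre form its orbit under a conjugate of $G_\bt$, and every conjugate occurs for a suitable $x$. If this conjugate lies in $K$, then the image of $x$ in $V_K$ is rational. A normal integral variety with a rational point is geometrically integral, so (i) follows.

For (ii), let $\theta_1,\ldots,\theta_k$ be the coefficients of the form
\[
\prod_{\sigma\in K}\bigl(U_0+U_1\sigma(\xi_1)+\cdots+U_n\sigma(\xi_n)\bigr),
\]
and consider the finite morphism $(\bT,\theta_1,\ldots,\theta_k)$ on $V_K$. By unique factorisation, the value of this form at a point $x$ above an admissible $\bt$ determines the orbit $Kx$. This gives injectivity. Each $\xi_i$ is $O(1+|\bt|^d)$ on the complex fibre above $\bt$. So $\prod_{\sigma\in G}(Z-\sigma\theta_j)$ is a polynomial in $Z$ and $\bT$ of degree $O_d(1)$, monic in $Z$. The image of $V_K$ is a component of the $s$-dimensional set defined by these $k$ equations, and B\'ezout's theorem bounds its degree.
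\end{proof}

\begin{lemma}\label{adj}
Suppose that $V_K$ is geometrically integral and that $m=[G:K]\ge2$. Then either $a(V_K)\le s-1$, or $K$ is of polynomial type.
\end{lemma}

\begin{proof}
Take a model $W_s$ of $V_K$ over $\Q$, with divisors $L$ and $D$ as in the definition of $a(V_K)$. Over $\C$, cut successively by preimages of general hyperplanes to obtain $W_s\supset W_{s-1}\supset\cdots\supset W_1$. By Bertini's theorems, $W_j$ is smooth and irreducible of dimension $j$, and meets the strata of $D$ transversally. Thus rounding a multiple of $L$ commutes with restriction to $W_j$. We use the same letters for divisors and their restrictions.

On $W_j$ the divisor $L$ is nef and big, with simple normal crossings support. The Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{La} and Serre duality therefore give
\begin{equation}\label{kv}
H^1(W_j,\can_{W_j}+\lceil\lambda L\rceil)=0,\qquad H^1(W_j,-\lceil\lambda L\rceil)=0
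\end{equation}
for $j\ge2$ and rational $\lambda>0$.

Suppose first that the curve $W_1$ has positive genus or meets $D$ in at least two points. Then $\can_{W_1}+D$ has a non-zero section. For small $\eta>0$ we have $\lceil(j-2+\eta)L\rceil=D+(j-2)L$. By adjunction and \eqref{kv}, the restriction map
\[
H^0(W_j,\can_{W_j}+D+(j-1)L)\longrightarrow H^0(W_{j-1},\can_{W_{j-1}}+D+(j-2)L)
\]
is surjective for $j\ge2$. So $\can_{W_s}+D+(s-1)L$ has a non-zero section. As $L$ is big, $a(V_K)\le s-1$.

Otherwise $W_1\cong\PP^1$, and $L$ restricts to $m$ times a point. Put $B=\lfloor L/m\rfloor$, so that $h^0(W_1,B)=2$. Since $B-L=-\lceil(1-1/m)L\rceil$, it follows from \eqref{kv} that all sections of $B$ lift from $W_{j-1}$ to $W_j$. Hence $h^0(W_s,B)\ge2$. The divisor $B$ is defined over $\Q$, so there is a non-constant $y\in\Omega^K$ whose polar divisor is at most $L/m$.

Let $Y^m+b_1Y^{m-1}+\cdots+b_m$ be the characteristic polynomial of $y$ over $\Q(\bT)$. Then $b_i$ has no pole on $\A^s$, and its pole along the hyperplane at infinity has order at most $i/m$. Thus $b_1,\ldots,b_{m-1}$ are constants and $b_m$ is a polynomial of degree at most $1$. As $y$ is not constant, neither is $b_m$. This gives a relation $P(y)=\ell(\bT)$ with $\deg P=m$ and $\ell\neq0$. Since $P(Y)-\ell(\bT)$ is irreducible, $y$ generates $\Omega^K$ over $\Q(\bT)$.
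\end{proof}

\section{Bounding the number of integer points on varieties}\label{points}

\begin{lemma}[Uniform Bombieri--Lang]\label{ubl}
For every $\delta$ there is a $C$ with the following property. Let $N\le\delta$, and let $Y\subset\overline\Q^N$ be cut out by polynomials of degree at most $\delta$. Then $Y\cap\Q^N$ is covered by at most $C$ irreducible closed subsets of $Y$, each cut out by polynomials of degree at most $C$, and each either a point or a positive-dimensional variety that is not of general type.
\end{lemma}

\begin{proof}
This is the theorem of Alp\"oge et al., as stated in \cite[Theorem 2.16]{BP}.
\end{proof}

For a complex projective variety $Y$, let $Z_\delta(Y)$ be the union of its positive-dimensional irreducible closed subvarieties of degree at most $\delta$ that are not of general type.

\begin{lemma}\label{dw}
If $Y$ is irreducible and of general type, then $Z_\delta(Y)$ is not Zariski dense in $Y$. If $\mathcal Y\subset\PP^N\times S$ is a projective family over a complex variety $S$, then $\bigcup_{b\in S(\C)}Z_\delta(\mathcal Y_b)$ is constructible in $\mathcal Y$.
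\end{lemma}

\begin{proof}
See \cite[Lemma 2.18]{BP}, where this is credited to Davidson and Wooley.
\end{proof}

\begin{lemma}\label{count}
Let $V\subset\A^N$ be a geometrically integral closed subvariety over $\Q$, of dimension $e\ge1$ and degree at most $\delta$. Suppose that the projection $\pi:V\to\A^s$ to the first $s$ coordinates is finite. Let $\B$ be a cube of side $H$, and put $\mathcal V=\{x\in V(\Q):\pi(x)\in\B\}$. Then some rational polynomial of degree $O(1)$, not identically zero on $V$, vanishes at all but $O(H^{a(V)+\eps})$ points of $\mathcal V$. The implied constants depend only on $N$, $\delta$ and $\eps$.
\end{lemma}

\begin{proof}
Write $a=a(V)$. Since $\#\mathcal V\ll H^e$, we may assume that $a+\eps<e$. Let $r$ be the least integer exceeding $2/\eps$, and put $k=\lfloor ra\rfloor+2$. Then
\[
(k-1)/r>a,\qquad k/r<a+\eps<e.
\]
Put $Y=V^r$, and write $\pi$ also for the product map $Y\to\A^{rs}$. For a $k\times rs$ matrix $\Lambda$ and a vector $c$, let $Y_{\Lambda,c}$ be the slice of $Y$ given by $\Lambda\pi(x)=c$.

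We first show that a general slice is of general type. Let $(\overline V,L,D)$ be a model for $V$. Choose a model $(\overline Y,L_Y,D_Y)$ for $Y\to\A^{rs}$ with a birational morphism $\mu:\overline Y\to\overline V^r$, and let $p_i$ be the projections of $\overline V^r$. The coefficient of a prime divisor in $L_Y$ is the largest pole order of any of the $rs$ coordinates. So $L_Y\ge\mu^*p_i^*L$ for each $i$, and $D_Y$ is the reduced preimage of $\sum_ip_i^*D$. Logarithmic forms pull back to logarithmic forms, and $L_Y\ge D_Y$. Hence
\begin{align*}
\can_{\overline Y}+kL_Y&\ge\can_{\overline Y}+D_Y+\frac{k-1}{r}\sum_{i=1}^r\mu^*p_i^*L\\
&\ge\mu^*\sum_{i=1}^rp_i^*\Bigl(\can_{\overline V}+D+\frac{k-1}{r}L\Bigr),
\end{align*}
and the last divisor is big. As $k<\dim Y$, Bertini's theorems show that $Y_{\Lambda,c}$ is irreducible for general $(\Lambda,c)$, and birational to a smooth intersection of $k$ general members of the system of hyperplane pullbacks on $\overline Y$. The canonical class of this intersection is the restriction of $\can_{\overline Y}+kL_Y$. It is big, because such intersections cover a dense subset of $\overline Y$.

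By Lemma \ref{ubl} there is a $\delta'\ll1$ such that, on any slice with rational $(\Lambda,c)$, all but $O(1)$ rational points lie on positive-dimensional irreducible subvarieties of the slice that have degree at most $\delta'$ and are not of general type. Let $\mathcal E$ be the set of complex pairs $(\Lambda,x)$, with $x\in Y$, such that $x$ lies on a subvariety of $Y_{\Lambda,\Lambda\pi(x)}$ of this kind.

Apply the second part of Lemma \ref{dw} to the universal family of systems of homogenised equations, of the bounded number and degree needed to define the slices. It shows that $\mathcal E$ is described by a Boolean combination of $O(1)$ polynomial equations of degree $O(1)$ in $(\Lambda,x)$. Let $\Theta(\Lambda,x)$ be the product of those polynomials in this description that do not vanish identically on the irreducible variety $\A^{krs}\times Y$. The open set $\Theta\ne0$ is either contained in $\mathcal E$ or disjoint from it. It meets a general slice in a dense set, so the first part of Lemma \ref{dw} shows that it is disjoint from $\mathcal E$.

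Choose an integer matrix $\Lambda$ with entries $O(1)$ such that $\Theta(\Lambda,\cdot)$ is not identically zero on $Y$. The map $x\mapsto\Lambda\pi(x)$ takes $O(H^k)$ values on $\mathcal V^r$, and each slice has $O(1)$ rational points with $\Theta\ne0$. Therefore
\begin{equation}\label{tuples}
\#\{x\in\mathcal V^r:\Theta(\Lambda,x)\ne0\}\ll H^k.
\end{equation}

Among the complex polynomials of degree at most $\deg\Theta$ that are not identically zero on $V$, choose one, say $g$, that is non-zero at the fewest points of $\mathcal V$. Call this number of points $M$. We pick $x_1,\ldots,x_r\in\mathcal V$ in turn, so that $\Theta(\Lambda,x_1,\ldots,x_j,\cdot)$ is never identically zero on $V^{r-j}$. There are at least $M$ choices at each step. Indeed, for suitable complex values of the later variables, $\Theta$ becomes a polynomial in $x_j$ that is not identically zero on $V$. So \eqref{tuples} gives $M^r\ll H^k$, whence $M\ll H^{a+\eps}$.

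Finally, write $g=\sum\gamma_jg_j$ with rational polynomials $g_j$ and $\Q$-linearly independent numbers $\gamma_j$. Every $g_j$ vanishes at the rational zeros of $g$, and some $g_j$ is not identically zero on $V$.
\end{proof}

\section{Integer values of rational polynomials}\label{values}

Throughout this section $m\ge2$. For $P\in\Q[Y]$ of degree $m$, let
\[
M(P;H)=\#\{y\in\Q:P(y)\in\{1,\ldots,H\}\}.
\]
This number is unchanged by invertible affine substitutions in $Y$ over $\Q$. We write $h(P)$ for the logarithmic Weil height of the projective point formed by $1$ and the coefficients of $P$, and $\nu(q)$ for the number of distinct prime factors of $q$. The following lemma is of a standard kind; compare \cite{Ko}.

\begin{lemma}\label{cong}
\begin{itemize}
\item[(i)] If $F\in\Z[Y]$ is monic of degree $m$, then the integers $y$ with $F(y)\equiv0\pmod q$ form a disjoint union of at most $m^{\nu(q)}$ residue classes, to moduli dividing $q$.
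\item[(ii)] The supremum defining $\kappa_m$ is attained, for some $q$ whose prime power divisors are all less than $m^{m(m-1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem it suffices to consider $q=p^k$, and we may allow monic $F\in\Z_p[Y]$. Let $\beta_1,\ldots,\beta_m\in\overline\Q_p$ be the roots of $F$, and put
\[
\mathcal R=\{y\in\Z_p:|F(y)|_p\le p^{-k}\}.
\]
Suppose that $y\in\mathcal R$ and that $\beta$ is a root nearest to $y$. If $y'\in\Z_p$ and $|y'-\beta|_p\le|y-\beta|_p$, then $|y'-\beta_j|_p\le|y-\beta_j|_p$ for all $j$, so $y'\in\mathcal R$. Thus two points of $\mathcal R$ with a common nearest root lie in one disc contained in $\mathcal R$. Hence $\mathcal R$ has at most $m$ maximal discs, which proves (i).

For (ii), put
\[
\lambda(F,k)=\rho_F(p^k)p^{-k(1-1/m)}=p^{k/m}\vol(\mathcal R).
\]
As $\lambda(F,0)=1$, only pairs with $\lambda(F,k)>1$ matter. Suppose that for such a pair $\mathcal R$ lies in one class $y_0+p\Z_p$. Then $k>m$. Define a monic $F_1\in\Z_p[Y]$ by replacing each root $\beta_j$ with $(\beta_j-y_0)/p$ if this is integral, and with $0$ otherwise. For $y\in\Z_p$ we have $|F(y_0+py)|_p\ge p^{-m}|F_1(y)|_p$, so $\lambda(F,k)\le\lambda(F_1,k-m)$.

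Repeating this step, we may assume that $\mathcal R$ meets two classes modulo $p$. Each of these classes is at distance less than $1$ from a root, so every $y\in\Z_p$ is at distance $1$ from some root. Therefore every $y\in\mathcal R$ is within $p^{-k/(m-1)}$ of a root, and
\[
1<\lambda(F,k)\le mp^{k/m-k/(m-1)}.
\]
This forces $p^k<m^{m(m-1)}$. Only finitely many $q$, and finitely many $F$ modulo $q$, remain.
\end{proof}

For $m=2$ the lemma leaves only the divisors of $6$. The maximum is $4/\sqrt6=\sqrt{8/3}$, attained by $Y(Y+1)$.

\begin{lemma}[Vojta's inequality]\label{vojta}
Let $W$ be a smooth projective geometrically integral variety over $\Q$, let $A$ be an ample divisor on $W$, and let $\eta>0$. Then there is a proper closed subset $Z$ of $W$ such that
\[
h_{\can_W}(w)\le\eta h_A(w)+O(1)\qquad\text{for all }w\in(W\setminus Z)(\Q).
\]
\end{lemma}

\begin{proof}
This is the case of an empty boundary divisor in \cite[Conjecture 3.4.3]{Vo}. See Theorem $(V_0)$ and Appendix A of \cite{Man}, where it is derived from the recently proved inequality for points of bounded degree.
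\end{proof}

\begin{lemma}\label{height}
There is a constant $C$, depending only on $m$, with the following property. If $P\in\Q[Y]$ has degree $m$ and $M(P;H)>C$, then some invertible affine substitution over $\Q$ transforms $P$ into a polynomial of height at most $C\log(2H)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the $m$-dimensional variety of polynomials
\[
P=a_0Y^m+a_2Y^{m-2}+\cdots+a_m,\qquad a_0\ne0.
\]
If $M(P;H)\ge2$, then a translation and a dilation bring $P$ into $\mathcal S$, with $P(1)\in\{1,\ldots,H\}$. We prove by Noetherian induction that for each closed $S\subset\mathcal S$ there is a $C$ such that all $P\in S(\Q)$ with $P(1)\in\{1,\ldots,H\}$ and $M(P;H)>C$ satisfy $h(P)\le C\log(2H)$. Passing to the components of the closure of $S(\Q)$, we may assume that $S$ is geometrically integral, of dimension $e$ with $1\le e\le m$.

Put $r=m^4$. On $S\times\A^r$, with coordinates $(P,y_1,\ldots,y_r)$, set $y_0=1$ and $t_i=P(y_i)$ for $0\le i\le r$. Among the functions
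\begin{equation}\label{inv}
a_0,\qquad a_j^m/a_0^{m-j}\quad(2\le j\le m)
\end{equation}
choose $z_1,\ldots,z_e$ that are algebraically independent on $S$. Let $W$ be a smooth projective model of $S\times\A^r$ over $\Q$ on which the maps
\[
(1:a_0:a_2:\cdots:a_m),\qquad(1:z_1:\cdots:z_e),\qquad(1:t_0:\cdots:t_r)
\]
are morphisms. Let $L_z$ and $L_t$ be the pullbacks of the hyperplane at infinity under the last two. Consider the non-zero top form
\[
\omega=a_0^{r/m}\,dz_1\wedge\cdots\wedge dz_e\wedge dy_1\wedge\cdots\wedge dy_r.
\]
We claim that, for $\phi\in\{1,z_1,\ldots,z_e\}$, the form $\phi\omega$ has no pole along any prime divisor $E$ outside the support of $L_t$.

To see this, adjoin to $\Q(W)$ an element $u$ with $u^m=a_0$, and the roots $\beta_j$ of the monic polynomial
\[
P(Y/u)=\prod_{j=1}^m(Y-\beta_j).
\]
Then $\sum\beta_j=0$, and the functions \eqref{inv} are the $m$-th powers of $u$ and of coefficients of this polynomial. Choose a prime divisor above $E$ in this finite extension, and let $|\cdot|$ be a corresponding absolute value. It is trivial on $\Q$. On pulling back a top form, its order plus one is multiplied by the ramification index. So it suffices to show that $\phi\omega$ is regular along the divisor upstairs.

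Put $x_i=uy_i$ and $R=\max_j|\beta_j|$. Our assumption on $E$ gives
\begin{equation}\label{prod}
\prod_{j=1}^m|x_i-\beta_j|=|t_i|\le1\qquad(0\le i\le r).
\end{equation}
Since $u$ is algebraic over $\Q(z_1,\ldots,z_e)$, we have
\begin{equation}\label{omega}
\omega=dz_1\wedge\cdots\wedge dz_e\wedge dx_1\wedge\cdots\wedge dx_r.
\end{equation}
If $R\le1$, then \eqref{prod} shows that all $x_i$, including $x_0=u$, have absolute value at most $1$. So do the functions \eqref{inv}, and $\phi\omega$ is regular by \eqref{omega}.

Suppose that $R>1$. From $\sum_j(x_i-\beta_j)=mx_i$ we get $|x_i|\le\max_j|x_i-\beta_j|$, and hence $\max_j|x_i-\beta_j|\ge R$. By \eqref{prod}, for each $i$ there is then a $j(i)$ with
\[
|x_i-\beta_{j(i)}|\le R^{-1/(m-1)}.
\]
In particular $|u|\le R$, so the functions \eqref{inv} have absolute value at most $R^{m^2}$. The $\beta_j$ are also algebraic over $\Q(z_1,\ldots,z_e)$, so we may replace each $x_i$ in \eqref{omega} by $x_i-\beta_{j(i)}$. Now
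\[
|\phi|\prod_{j=1}^e|z_j|\prod_{i=1}^r|x_i-\beta_{j(i)}|\le R^{m^2(m+1)-r/(m-1)}<1.
\]
By \eqref{wedge}, the order of $\phi\omega$ exceeds $-1$. This proves the claim.

The claim shows that $\operatorname{div}(\omega)+cL_t\ge L_z$ for some integer $c\ge0$. The divisor $L_z+L_t$ is big, because $z_1,\ldots,z_e,t_1,\ldots,t_r$ are algebraically independent. Hence $\can_W+(c+1)L_t$ is big. Fix an ample $A$. For some $\eta>0$ we then have
\[
h_{\can_W}+(c+1)h_{L_t}\ge2\eta h_A-O(1)
\]
outside a proper closed subset. Lemma \ref{vojta} gives $\eta h_A\le(c+1)h_{L_t}+O(1)$ at the rational points outside a larger proper closed subset. Moreover, $h(P)$ is at most a constant times $h_A$, plus $O(1)$. So there is a polynomial $\Theta(P,y_1,\ldots,y_r)$, not identically zero on $S\times\A^r$, such that
\begin{equation}\label{hbound}
h(P)\ll_S1+h(1:t_0:\cdots:t_r)
\end{equation}
at every rational point of $S\times\A^r$ with $\Theta\ne0$.

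Those $P\in S$ for which $\Theta(P,\cdot)$ is the zero polynomial form a proper closed subset, to which the induction hypothesis applies. For any other $P$ with $M(P;H)>\deg\Theta$, we can choose $y_1,\ldots,y_r$ among the numbers counted by $M(P;H)$ so that $\Theta\ne0$. Then all $t_i$ lie in $\{1,\ldots,H\}$, and \eqref{hbound} gives $h(P)\ll_S\log(2H)$.
\end{proof}

\begin{lemma}\label{poly}
For every $P\in\Q[Y]$ of degree $m$,
\[
M(P;H)\le4^{1-1/m}\kappa_mH^{1/m}+O_{m,\eps}(H^\eps).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{height} we may assume that $P=(b_0Y^m+\cdots+b_m)/b$, where $b$ and the $b_j$ are integers of modulus at most $(2H)^C$. Replacing $Y$ by $Y/b_0$, we obtain $P=\pm F/q$, with $F\in\Z[Y]$ monic and $q=|bb_0^{m-1}|\le(2H)^{Cm}$. Any rational $y$ counted by $M(P;H)$ is then an integer, satisfies $F(y)\equiv0\pmod q$, and lies in the set
\[
J=\{y\in\mathbb R:|F(y)\mp q(H+1)/2|\le qH/2\}.
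\]
This set consists of at most $2m$ intervals. A theorem of P\'olya \cite{Po} states that the set of real points at which a monic polynomial of degree $m$ has modulus at most $R$ has measure at most $4(R/2)^{1/m}$. So $J$ has measure at most $4(qH/4)^{1/m}$.

An interval of length $\lambda$ contains at most $\lambda/q'+1$ members of a residue class modulo $q'$. The classes in Lemma \ref{cong}(i) have total density $\rho_F(q)/q\le\kappa_mq^{-1/m}$. Summing over the classes and the intervals gives
\[
M(P;H)\le\kappa_mq^{-1/m}\cdot4(qH/4)^{1/m}+2m^{\nu(q)+1}.
\]
The first term is $4^{1-1/m}\kappa_mH^{1/m}$. The second is $O_{m,\eps}(H^\eps)$, since $m^{\nu(q)}\ll_{m,\eta}q^\eta$ for every $\eta>0$.
\end{proof}

\section{Proof of Theorems \ref{dich} and \ref{geom}}\label{pf23}

By Lemma \ref{res}(i) we may assume that $V_K$ is geometrically integral. Let $V\subset\A^N$ be its image under the morphism of Lemma \ref{res}(ii). Each $\bt$ counted by $N_f(\B;K)$ lifts to a rational point of $V$. Because the morphism is finite and injective above the admissible locus, every geometrically integral closed subvariety of $V$ meeting the preimage of that locus is the birational image of such a subvariety of $V_K$. The two have the same invariant $a$.

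In the situation of Theorem \ref{dich}, Lemma \ref{adj} gives $a(V)\le s-1$. By Lemma \ref{count}, all but $O(H^{s-1+\eps})$ rational points of $V$ above $\B$ lie in a proper closed subset of bounded degree. Its projection to $\A^s$ has bounded degree and dimension at most $s-1$, so contains $O(H^{s-1})$ points of $\B$. This proves Theorem \ref{dich}.

For Theorem \ref{geom}, we show by induction on the dimension that every closed $W\subset V$, defined over $\Q$ and of bounded degree, has $O(H^{a_f(K)+\eps})$ rational points above the admissible points of $\B$. This is clear in dimension $0$. We may assume that $W$ is irreducible over $\Q$ and meets the preimage of the admissible locus. If $W$ is not geometrically irreducible, then its rational points lie in the intersection of its geometric components, which has smaller dimension and bounded degree. Otherwise $a(W)\le a_f(K)$, and Lemma \ref{count} places all but $O(H^{a_f(K)+\eps})$ of the points in a closed set of smaller dimension and bounded degree. This completes the induction.

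It remains to bound $a_f(K)$. Let $W\subset V_K$ have dimension $e$, and suppose that $g_1,\ldots,g_e$ are algebraically independent functions on $W$ whose polar divisors on $\overline W$ are at most $w_1L,\ldots,w_eL$. By \eqref{wedge}, the form $dg_1\wedge\cdots\wedge dg_e$ has polar divisor at most $D+(\sum w_i)L$, so $a(W)\le\sum w_i$. Taking the $g_i$ among the $T_j$ gives $a(W)\le\dim W$, which suffices if $W\ne V_K$ or $K=G$. By Lemma \ref{adj}, only $W=V_K$ with $K$ of polynomial type remains. If, say, $T_1$ occurs in $\ell$, we use $y,T_2,\ldots,T_s$. The relation $P(y)=\ell(\bT)$ bounds the poles of $y$ by $L/[G:K]$, and so $a(V_K)\le s-1+1/[G:K]$. \qed

\section{Proof of Theorem \ref{main}}\label{pf1}

We begin with (i). By Theorem \ref{dich} we may assume that $K$ is of polynomial type, with $P(y)=\ell(\bT)=\lambda_1T_1+\cdots+\lambda_sT_s$ and, say, $\lambda_1\ne0$. The function $y$ is integral over $\Q[\bT]$, hence regular on $V_K$. So Lemma \ref{res}(i) gives $\ell(\bt)\in P(\Q)$ for every $\bt$ counted by $N_f(\B;K)$.

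Let the first side of $\B$ be $\{t^*+1,\ldots,t^*+H\}$. Fix $t_2,\ldots,t_s$, and put
\[
P_1(Y)=\lambda_1^{-1}\bigl(P(Y)-\lambda_2t_2-\cdots-\lambda_st_s\bigr)-t^*.
\]
There are at most $M(P_1;H)$ possibilities for $t_1$. If $m=2$, then all values of $P_1$ on $\Q$ but one are taken twice, so there are at most $(M(P_1;H)+1)/2$. In either case Lemma \ref{poly} bounds their number by $c_mH^{1/m}+O_{m,\eps}(H^\eps)$. Summing over the $H^{s-1}$ choices of $t_2,\ldots,t_s$ gives the first assertion of (i), as $m\le d!$. The second follows on taking $\eps=1/d!$.

For (ii) we use a polynomial involving only $X$ and $T_1$, so we may assume that $s=1$, and also that $H$ is large. By Lemma \ref{cong}(ii), fix a monic $F_0$ and a modulus $q\ll_m1$ with $\rho_{F_0}(q)=\kappa_mq^{1-1/m}$. Put
\[
\Lambda_0=2(qH/4)^{1/m},\qquad\Lambda=\Lambda_0-\gamma,
\]
where $\gamma$ will depend only on $m$. The monic Chebyshev polynomial of degree $m$ for the interval $[-\Lambda,\Lambda]$ has modulus at most $2^{1-m}\Lambda^m$ there. Change its non-leading coefficients by $O_m(1)$ to obtain a monic $F\in\Z[Y]$ with $F\equiv F_0\pmod q$. We can also arrange that $F$ has $m-1$ distinct critical values, since this is a non-empty Zariski open condition depending only on $m$.

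We have $2^{1-m}\Lambda_0^m=qH/2$ and $\Lambda^m\le\Lambda_0^m-\gamma\Lambda_0^{m-1}$. So if $\gamma$ is large enough, then for $|y|\le\Lambda$,
\[
|F(y)|\le2^{1-m}\Lambda^m+O_m(\Lambda^{m-1})\le q(H/2-1).
\]
Choose an integer $t^*$ such that $\B$ contains all integers within $H/2-1$ of $t^*$, and let
\[
f(X,T)=F(X)-q(T-t^*).
\]
Then $G=S_m$, by \cite[\S4.4]{Se}. Every integer $y$ with $|y|\le\Lambda$ and $q\mid F(y)$ is a root of $f(X,t)$ for exactly one $t\in\B$. The number of such $y$ is
\begin{equation}\label{lower}
2\Lambda\rho_{F_0}(q)/q+O(q)=4^{1-1/m}\kappa_mH^{1/m}+O_m(1).
\end{equation}

At most $m-1$ values of $t$ are inadmissible. For the other values arising here, $G_t$ lies in a conjugate of $K=S_{m-1}$. The inertia group of $\Omega/\Q(T)$ at infinity is generated by an $m$-cycle, whereas the fixed field of a subgroup of polynomial type is totally ramified at infinity. So no subgroup of index greater than $m$ is of polynomial type. By Theorem \ref{dich}, $G_t$ is therefore conjugate to $K$ itself, with $O_{m,\eps}(H^\eps)$ exceptions.

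When $G_t$ is conjugate to $K$, the polynomial $f(X,t)$ has exactly one rational root if $m\ge3$, and two if $m=2$. Each exceptional $t$ accounts for at most $m$ values of $y$. So \eqref{lower} provides at least $c_mH^{1/m}-O_{m,\eps}(H^\eps)$ values $t\in\B$ with $G_t$ conjugate to $K$. Together with (i), this proves (ii). \qed

\section{Proof of Corollary \ref{cor}}\label{pfcor}

The inadmissible points lie on a hypersurface of degree $O_d(1)$ and contribute $O_{d,s}(H^{s-1})$. For admissible $\bt$, the polynomial $f(X,\bt)$ is reducible exactly when $G_\bt$ is intransitive. Since $G$ has $O_d(1)$ subgroups, both bounds follow on summing Theorem \ref{main}(i) over the proper, respectively the intransitive, subgroups of $G$. \qed

\end{document}
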